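# Incompressible Wigner crystals in homogeneous flat-band models and the 7/9 plateau of the kagome antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wigner crystal formed by repulsive bosons in the flat band of the homogeneous kagome or chequerboard lattice is incompressible. For every on-site repulsion, including the hard core limit, each particle above the critical density costs an energy of order $\min(t,U)$, uniformly in the system size, and creates on average a bounded number of defects. In an interval of chemical potentials the crystals are the only ground states and lie below a uniform spectral gap. The result extends to XXZ antiferromagnets of arbitrary spin on the kagome lattice. In particular, the spin-1/2 kagome Heisenberg antiferromagnet has a gapped, threefold degenerate magnetisation plateau at 7/9 of saturation. The proof needs neither a small parameter in the hopping or the interaction nor numerical input.

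## 1 Introduction

### 1.1 Bosons and magnons in flat bands

The hopping matrix on the line graph of a bipartite graph has a lowest flat band, spanned by states localised on cycles [1]. Repulsive bosons can occupy disjoint cycles at no cost in energy. At a critical density the cycles are closely packed and form a Wigner crystal [2, 3]; a three dimensional lattice was treated recently in [4]. In spin systems the same construction gives the localised magnons and the exact magnetisation jump at the saturation field [5].

These constructions end at the critical density. They do not show that the crystal remains the ground state when the chemical potential is raised by an amount independent of the system size. For the spin-1/2 kagome Heisenberg antiferromagnet, this is the question whether there is a plateau at 7/9 of the saturation magnetisation. The plateau has been expected since [5]. It is supported by numerical work [6, 7, 8], with an estimated width of $0.1J$ [6], and magnon crystals have been reported in experiments [9]. To our knowledge neither the plateau nor its gap has been proved.

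Rigorous results above the critical density are due to Mielke [10] and to Fronk and Mielke [11], who study pair formation with one additional hard core boson. Their lattices consist of cycles of length four without interstitials, and the hopping $t'$ between the cycles has to be small compared with the hopping $t$ on them. Fronk and Mielke leave the homogeneous case $t'=t$ and the kagome lattice open, and they argue that Gershgorin estimates are unlikely to reach $t'=t$. The homogeneous two dimensional lattices have been studied numerically and variationally [2, 12].

### 1.2 Purpose of this paper

We treat the homogeneous kagome and chequerboard lattices, with any repulsion and any number of additional particles. The main result is an operator inequality of the form
$$N-N_c+\text{const}\cdot(\text{number of defects})\le\text{const}\cdot H,$$
where $N_c$ is the critical particle number. Incompressibility, the ground state degeneracy, the gap and the plateau all follow from it.

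For $t'<t$ the Hamiltonian selects one crystal, and a term proportional to $t-t'$ penalises a second particle on a cycle. For $t'=t$ this term is absent and the flat band touches a dispersive band. Several crystals compete, so one must exclude that domain walls absorb particles cheaply. Moreover, different crystals are not exactly orthogonal on any finite region.

The proof has three parts. States of zero energy in a box are described by disjoint cycles. A packing argument for these cycles, a kind of Peierls condition, gives the inequality up to a small error proportional to the volume. This error is then removed, using that the crystals are exact eigenstates.

Some tools have known ancestors. Proposition 1 is a free boundary version of the spanning theorem of Motruk and Mielke [3], for which we give a different proof. Proposition 3 uses a standard recursion for gaps of frustration-free systems [13, 14]. Bounding a sum of local terms by the number of defects, as in Proposition 4, is familiar from proofs of gap stability [15]. Incompressibility has been derived from a tiling description of ground states in a one dimensional quantum Hall model [16].

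### 1.3 The model

Let $G$ be the honeycomb lattice or the square lattice on a torus. Its line graph is the kagome or the chequerboard lattice, so the particles live on the edges of $G$. A face of $G$ has $g$ edges and the faces can be coloured with $q$ colours, where $(g,q)=(6,3)$ or $(4,2)$, respectively.

We label the faces by $F=\mathbb Z_L^2$, with $L$ large and divisible by $q$. Two faces share an edge if their labels differ by $\pm(1,0)$ or $\pm(0,1)$, and on the honeycomb lattice also if they differ by $\pm(1,-1)$. The colour of $(x_1,x_2)$ is $x_1-x_2$ modulo $q$. Distances $|x-y|$ are taken in the maximum norm, and $B_s(x)$ is the box of faces within distance $s$ of $x$. Faces with a common vertex have distance at most one. The edges and vertices of a set $X\subset F$ are those of its faces.

Each edge $e$ carries states $|n\rangle$, $0\le n\le n_{\max}\le\infty$, a number operator $n_e$, and an operator
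$$b_e|n\rangle=\sqrt{\nu_n}\,|n-1\rangle,\qquad \nu_1=1,\quad 0\le\nu_n\le n.$$
Ordinary bosons have $\nu_n=n$ and $n_{\max}=\infty$. Hard core bosons have $n_{\max}=1$. With $A_v=\sum_{e\ni v}b_e$ for each vertex $v$ of $G$, the Hamiltonian is
$$H=t\sum_vA_v^\dagger A_v+U\sum_en_e(n_e-1)+V\sum_{\langle e,e'\rangle}n_en_{e'}.\tag{1}$$
We assume $t,U>0$, with $V\ge0$ on the kagome lattice and $V=0$ on the chequerboard lattice. We put $N=\sum_en_e$ and $\varepsilon=\min(t,U)$. For hard core bosons $U$ plays no role and $\varepsilon=t$.

For ordinary or hard core bosons, the first term of (1) is homogeneous nearest neighbour hopping plus $2tN$. With $V=0$ we call these two cases the Hubbard model.

### 1.4 Example: The kagome antiferromagnet

For spins $S$ on the kagome lattice, $J>0$ and $\lambda\ge0$, let
$$H_{\rm spin}=J\sum_{\langle e,e'\rangle}\left(S^x_eS^x_{e'}+S^y_eS^y_{e'}+\lambda S^z_eS^z_{e'}\right)-h\sum_eS^z_e.\tag{2}$$
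Put $n_e=S-S^z_e$ and $b_e=S^+_e/\sqrt{2S}$. Then $\nu_n=n-n(n-1)/(2S)$, and
$$H_{\rm spin}=H-(h_{\rm sat}-h)N+\text{const},\tag{3}$$
with $t=JS$, $U=J$, $V=\lambda J$ and $h_{\rm sat}=2S(1+2\lambda)J$.

### 1.5 Ground states up to the critical density

Let $\phi_f$ be the state of one particle on the edges of the face $f$, with alternating amplitudes $\pm g^{-1/2}$. Fix a colour $i$. An edge which lies on no face of colour $i$ is an *interstitial*; these occur only for the kagome lattice. The faces of colour $i$ and the interstitials partition the edges, and we call them the *cells* of colour $i$.

The crystal $\Omega_i$ is the product state with $\phi_f$ on every face of colour $i$ and empty interstitials. It has $N_c=L^2/q$ particles and satisfies $H\Omega_i=0$. Its density is $1/9$ on the kagome and $1/4$ on the chequerboard lattice.

From here until Step 5 in Section 2.3, all propositions and proofs concern hard core bosons. A *configuration* is an element of the occupation number basis. For $X\subset F$ we write
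$$H_X=\sum_{v\text{ vertex of }X}A_v^\dagger A_v.$$

Let $\Lambda$ be a box of side at most $L/2$. Form the graph $G_\Lambda$ from the vertices of $\Lambda$ and all edges at these vertices, joining the free ends in one additional vertex $\infty$. Since the faces of $\Lambda$ fill a disc, $G_\Lambda$ is a connected plane graph.

A configuration is *admissible in* $\Lambda$ if there are edge-disjoint cycles in $G_\Lambda$, each containing exactly one particle, which together contain all particles on $G_\Lambda$.

**Proposition 1** *Every state in the kernel of $H_\Lambda$ is a linear combination of configurations admissible in $\Lambda$.*

We first prove an algebraic statement. Consider polynomials in variables $x_f$, where $f$ runs through a finite set $\mathcal F$. Add a point $0$ to $\mathcal F$ and put $\partial_0=0$. For a polynomial $p\ne0$, let $d_p(f,f')$ be the largest $m$ with $(\partial_f-\partial_{f'})^mp\neq0$. By the binomial theorem $d_p$ is a pseudometric. It is the degree of $p$ in a fixed direction, so $d_{pp'}=d_p+d_{p'}$.

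Let $\varphi$ map $\mathcal F\cup\{0\}$ to the vertices of a finite tree. For an edge $\tau$ of the tree, let $S_\tau$ be the set of $f$ such that $\tau$ separates $\varphi(f)$ from $\varphi(0)$. Define
$$p_\varphi=\prod_\tau\sum_{f\in S_\tau}x_f.$$
Given a pseudometric $d$, call $\varphi$ *$d$-short* if $\operatorname{dist}(\varphi(f),\varphi(f'))\le d(f,f')$ for all $f,f'$.

**Lemma** *Let $d$ be an integer valued pseudometric on $\mathcal F\cup\{0\}$. The space $\mathcal V$ of polynomials annihilated by all $(\partial_f-\partial_{f'})^{d(f,f')+1}$ is spanned by the $p_\varphi$ with $d$-short $\varphi$.*

*Proof:* These $p_\varphi$ belong to $\mathcal V$, since $\partial_f-\partial_{f'}$ annihilates all factors except those on the path from $\varphi(f)$ to $\varphi(f')$.

For the converse it suffices to treat homogeneous $p\in\mathcal V$. We use induction on the degree, the case of degree zero being trivial. If $d(f,f')=0$, then $p$ depends on $x_f,x_{f'}$ only through their sum. If $d(f,0)=0$, it does not depend on $x_f$. After merging such points we may assume that $d$ is a metric.

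Choose a monomial of $p$ with as few distinct variables as possible, and let $X\subset\mathcal F$ be the set of these variables. Setting all other variables to zero turns $p$ into $p'\prod_{f\in X}x_f$, with $p'\neq0$ of smaller degree. For distinct $f,f'\in X$, additivity gives
$$d_{p'}(f,f')+2\le d(f,f'),\qquad d_{p'}(f,0)+1\le d(f,0).\tag{4}$$
By induction $p'=\sum a_\varphi p_\varphi$, where the maps $\varphi$ are defined on $X\cup\{0\}$ and are $d_{p'}$-short, and all terms have the degree of $p'$.

Take one such $\varphi$. For each $f\in X$, attach a new leaf to the tree at $\varphi(f)$ and let $\tilde\varphi(f)$ be this leaf. Put $\tilde\varphi(0)=\varphi(0)$. By (4), $\tilde\varphi$ is $d$-short.

We extend $\tilde\varphi$ to the remaining points $f$ one at a time. The balls of radius $d(f,f')$ around the images of the points $f'$ already placed intersect pairwise, by the triangle inequality. Pairwise intersecting subtrees of a tree have a common vertex, and we place $f$ there. If that vertex is one of the new leaves, we use its neighbour instead. This is allowed because $d\ge1$ on distinct points, and the distances to all images other than that leaf decrease.

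Each new leaf thus contributes exactly one factor $x_f$. Hence $p_{\tilde\varphi}$ is divisible by $\prod_{f\in X}x_f$, and it becomes $p_\varphi\prod_{f\in X}x_f$ when the other variables are set to zero. Subtracting $\sum a_\varphi p_{\tilde\varphi}$ from $p$ removes all monomials whose set of variables is $X$. It changes other monomials only if their set of variables strictly contains $X$. The difference lies in $\mathcal V$, and after finitely many repetitions it vanishes. ∎

*Proof of Proposition 1:* We regard a state on the edges of $G_\Lambda$ as a polynomial $\psi$ of degree at most one in each variable $z_e$, with $b_e=\partial/\partial z_e$. If $H_\Lambda\psi=0$, then $\psi$ is a polynomial in the linear forms annihilated by all $A_v$, $v\ne\infty$.

Orient the edges from one sublattice of $G$ to the other. These linear forms are then exactly the conserved flows on $G_\Lambda$. The anticlockwise boundaries $x_f$ of the bounded faces of $G_\Lambda$ form a basis of them, so $\psi=p(x)$. Let $0$ denote the unbounded face. If $e$ separates $f$ and $f'$, then $b_e$ acts on $p$ as $\pm(\partial_f-\partial_{f'})$. Thus $b_e^2\psi=0$ gives $d_p(f,f')\le1$.

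Apply the Lemma with $d=d_p$. In each resulting $p_\varphi$, every edge of $G_\Lambda$ lies on the boundary of at most one $S_\tau$. The factor $\sum_{f\in S_\tau}x_f$ is a flow with values $\pm1$ on this boundary and zero elsewhere, hence a sum of flows around edge-disjoint cycles. So $\psi$ is a linear combination of products of flows around edge-disjoint cycles. Every monomial of such a product is admissible. ∎

## 2 Bosons above the critical density

Throughout, $C$ and $\kappa$ denote positive constants which depend only on the choice between the two lattices. The value of $C$ may change from line to line.

### 2.1 Counting the defects of a crystal

For a cell $c$ of colour $i$, let $p_c$ project onto its state in $\Omega_i$. The cells of $X\subset F$ are its faces of colour $i$ and the interstitials among its edges. Let $\Pi_i(X)$ be the product of their $p_c$. Then $\Pi_i(X)\Pi_i(Y)=\Pi_i(X\cup Y)$, and $A_v\Pi_i(X)=0$ if $X$ contains all faces at $v$.

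Let $P(X)$ be the orthogonal projector onto $\sum_i\operatorname{Ran}\Pi_i(X)$, and put
$$Q(X)=1-P(X).$$
Thus $Q(X)$ detects a defect in $X$, whichever crystal is present. It increases with $X$, and $P(F)$ projects onto the span of the $\Omega_i$. These definitions apply to every $n_{\max}$.

A configuration is *$i$-regular on $X$* if each face of colour $i$ in $X$ carries exactly one particle and the interstitials of $X$ are empty. It is *ambiguous on $X$* if it is regular on $X$ for two different colours. The corresponding diagonal projectors are $\Theta_i(X)\ge\Pi_i(X)$ and $\alpha(X)$.

**Proposition 2** *Let $Z$ be a rectangle of faces with both sides between $5$ and $L$. For $i\ne j$ and $X\supset Z$,*
$$\|\Theta_j(Z)\Pi_i(Z)\|\le e^{-\kappa|Z|},\tag{5}$$
$$\Big\|P(X)-\sum_i\Pi_i(X)\Big\|\le2e^{-\kappa|Z|},\qquad\|\alpha(Z)P(X)\|\le Ce^{-\kappa|Z|}.\tag{6}$$

*Proof:* $Z$ contains at least $|Z|/100$ disjoint $5\times5$ squares. Each contains a face of colour $j$ together with two adjacent faces of colour $i$. In the range of $\Pi_i(Z)$, the particles on the faces of colour $i$ are independent and uniformly distributed. With probability $g^{-2}$, independently for each square, both particles lie on the face of colour $j$. This violates $j$-regularity and proves (5).

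Let $\Gamma$ be the map which adds the components of $\bigoplus_i\operatorname{Ran}\Pi_i(X)$. By (5), $\|\Gamma^\dagger\Gamma-1\|\le2e^{-\kappa|Z|}$. The operator $\Gamma\Gamma^\dagger=\sum_i\Pi_i(X)$ has the same non-zero eigenvalues as $\Gamma^\dagger\Gamma$ and the same range as $P(X)$. This gives the first bound in (6). The second follows from it, from (5) and from $\alpha(Z)\le\sum_{j\ne i}\Theta_j(Z)$. ∎

We fix an integer $r_0$, large enough for the uses of Proposition 2 in Propositions 3 and 6, and define the number of defects by
$$D=\sum_{x\in F}Q_x,\qquad Q_x=Q(B_{r_0}(x)).$$

**Proposition 3** *For $1\le s\le L$ one has $\sum_zQ(B_s(z))\le Cs^2D$. In particular $Q(F)\le CD$.*

*Proof:* Suppose that $X\cap Y$ contains a rectangle $Z$ as above. By (5) and (6),
$$\|P(X)P(Y)-P(X\cup Y)\|\le\theta:=Ce^{-\kappa|Z|}.$$
Two orthogonal projectors satisfy $\|P_1+P_2\|\le1+\|P_1P_2\|$. Applying this to $P(X)-P(X\cup Y)$ and $P(Y)-P(X\cup Y)$ gives
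$$(1-\theta)\,Q(X\cup Y)\le Q(X)+Q(Y).\tag{7}$$

Let $a_0=2r_0+1$ and $a_{k+1}=2a_k-5$. A square of side $a_{k+1}$, possibly wrapping around the torus, is the union of four squares of side $a_k$. If $a_k<L$, we can apply (7) in both directions with $|Z|=5a_k$. For large $r_0$ the resulting numbers $\theta$ are at most $1/2$ and summable in $k$.

Take the least $k$ with $a_k\ge\min(2s+1,L)$. Then $Q(B_s(z))$ is at most $C$ times a sum of $4^k\le Cs^2$ operators $Q_{z+y}$, with offsets $y$ independent of $z$. Summing over $z$ gives the first claim, and $s=L$ gives the second. ∎

Let $F_0$ be the group of translations which preserve the colours. In the next proposition only the sum is required to annihilate the crystals; the individual terms need not do so.

**Proposition 4** *There are constants $s_0,C_*$ with the following property. Let $s\ge s_0$, let $W_0$ be a Hermitian operator on the edges of $B_s(0)$, and let $W=\sum_{z\in F_0}W_z$ be the sum of its translates. If $W\Omega_i=0$ for all $i$, then*
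$$W\ge-C_*s^4\|W_0\|\,D.$$

*Proof:* Let $\|W_0\|=1$. If $10s\ge L$, Proposition 3 gives
$$W=Q(F)WQ(F)\ge-L^2Q(F)\ge-Cs^2D.$$
For $10s<L$ we deduce the claim for $s$ from the claim for $5s$.

Fix a colour $i$. The expectations $\langle\Omega_i,W_z\Omega_i\rangle$ are equal and add up to zero, so $W_z\Omega_i\perp\Omega_i$. On the orthogonal complement of $\Omega_i$, the operator $\mathcal N=\sum_c(1-p_c)$ is at least one. For each cell $c$ of colour $i$, put
$$\xi_{z,c}=(1-p_c)\,\mathcal N^{-1}W_z\Omega_i.$$
These vectors have norm at most one, are orthogonal to $\Omega_i$, and satisfy
$$\sum_c\xi_{z,c}=W_z\Omega_i,\qquad\sum_z\xi_{z,c}=0.\tag{8}$$
In $\xi_{z,c}$, every cell with no edge in $B_s(z)$ is in its crystal state. Also, $\xi_{z,c}$ vanishes unless $c$ is one of the at most $Cs^2$ cells with such an edge.

Let $U_c$ be the box of radius $3s$ around a face containing $c$, chosen compatibly with translations. Let $M_{z,c}$ be the operator on the cells of $U_c$ determined by
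$$M_{z,c}\Omega_i=\xi_{z,c},\qquad M_{z,c}=M_{z,c}\Pi_i(U_c).$$
It has norm at most one. Since $U_c$ does not depend on $z$, (8) gives $\sum_zM_{z,c}=0$.

The box $B'=B_{5s}(z)$ contains $U_c$ whenever $\xi_{z,c}\neq0$. Therefore
$$\sum_cM_{z,c}\Pi_i(B')=W_z\Pi_i(B'),\qquad M_{z,c}^\dagger\Pi_i(B')=0.\tag{9}$$
Moreover, $U_c$ contains an $s\times s$ square $Z$ having no edge in common with $B_s(z)$, and $M_{z,c}=\Pi_i(Z)M_{z,c}\Pi_i(Z)$. By (5), for $j\ne i$,
$$\|M_{z,c}\Pi_j(B')\|,\ \|M^\dagger_{z,c}\Pi_j(B')\|\le e^{-\kappa s^2}.\tag{10}$$

We carry this out for every colour and define $W_z'=W_z-\sum_{i,c}(M_{z,c}+M_{z,c}^\dagger)$. Then $\sum_zW'_z=W$ and $\|W_z'\|\le Cs^2$. From (6), (9) and (10),
$$\|W'_zP(B')\|\le Cs^2e^{-\kappa s^2}.$$
Write $W_z'=Q(B')W_z'Q(B')+W_z''$. By Proposition 3, the first terms add up to at least $-Cs^4D$. They annihilate the crystals, so $W_0''$ satisfies the hypotheses with $5s$ in place of $s$. For large $s_0$ we have $\|W_0''\|\le2\|W_0'P(B')\|\le5^{-4}/2$. Hence $W\ge-(C+C_*/2)s^4D$, which proves the claim with $C_*=2C$. ∎

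### 2.2 Defects and occupation numbers

Put $r_1=r_0+10$. Let $\delta_x$ project onto the configurations which are not regular on $B_{r_1}(x)$ for any colour.

**Proposition 5** *There is a constant $C_1$ such that $D\le C_1\big(H_F+\sum_x\delta_x\big)$.*

*Proof:* Let $B=B_{r_1}(x)$ and $Y=B_{r_0}(x)$. We show that $H_B\psi=0$ and $\delta_x\psi=0$ imply $Q_x\psi=0$. Since these operators act on a fixed finite set of edges, it follows that $Q_x\le C(H_B+\delta_x)$, and we can sum over $x$.

Suppose that a state has exactly one particle on a face $f$ and is annihilated by $A_v$ at all vertices of $f$. Let $e,e'$ be the edges of $f$ at $v$. The operator $b_e+b_{e'}$ empties $f$, whereas the other terms of $A_v$ do not. So $b_e+b_{e'}$ annihilates the state, and $f$ is in the state $\phi_f$. Thus
$$\ker H_X\cap\operatorname{Ran}\Theta_i(X)\subset\operatorname{Ran}\Pi_i(X).\tag{11}$$

Choose a $5\times5$ square $Z\subset B$ at distance three from $Y$. For each $i$, choose two faces $f',f''\in Z$ of colour $i$ which share edges $e',e''$ with a common face in $Z$. On the edges of $f'$ and $f''$ define
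$$T_i=\frac{|\phi_{f'}\otimes\phi_{f''}\rangle\langle e',e''|}{\langle e',e''|\phi_{f'}\otimes\phi_{f''}\rangle},$$
where $|e',e''\rangle$ has particles exactly on $e'$ and $e''$. A configuration containing these two particles cannot be $j$-regular on $Z$ for $j\ne i$: they lie either on one face of colour $j$ or on interstitials of that colour. Hence
$$T_i\Theta_j(Z)=0\quad(j\ne i),\qquad T_i\Pi_i(Z)=\Pi_i(Z).\tag{12}$$

Only the configurations in $\psi$ which are $i$-regular on $B$ contribute to $T_i\psi$. Since $T_i$ commutes with $H_Y$ and $\Theta_i(Y)$, (11) gives $T_i\psi\in\operatorname{Ran}\Pi_i(Y)$. It remains to show that $\chi=\psi-\sum_iT_i\psi$ vanishes. Note that $H_Y\chi=0$.

Let $1_\tau$ project onto a configuration $\tau$ of the edges of $Y$. It commutes with $H_Z$ and with all $T_j$. If $\tau$ is regular for no colour, then $1_\tau\psi=0$. If it is regular for exactly one colour $i$, then $1_\tau\psi$ is $i$-regular on $B$, and by (11) it lies in the range of $\Pi_i(Z)$. In both cases (12) gives $1_\tau\chi=0$. So every configuration in $\chi$ is ambiguous on $Y$.

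Suppose that $\sigma$ is one of them, regular for $i$ and $j$. Then every particle on the edges of $Y$ lies between a face of colour $i$ and one of colour $j$. Take a particle on an edge $e$ of $B_1(x)$, and let $v$ be an end of $e$. Since $A_v\chi=0$, the state $\chi$ also contains a configuration $\sigma'$ in which this particle has moved to another edge at $v$. This $\sigma'$ is ambiguous as well, and the unmoved particles show that its two colours are again $i$ and $j$. But one of the two faces of $e$ is empty in $\sigma'$, which is a contradiction. ∎

**Proposition 6** *If $X$ contains $m$ edge-disjoint boxes $B_{r_0}(y_1),\dots,B_{r_0}(y_m)$, then*
$$\alpha(X)\le2^{1-m}+\frac4m\sum_{k=1}^mQ_{y_k}.$$

*Proof:* Write $\alpha_k=\alpha(B_{r_0}(y_k))$. For large $r_0$, (6) gives $\|\alpha_k(1-Q_{y_k})\|\le1/4$, and therefore $\alpha_k\le\frac18(1-Q_{y_k})+2Q_{y_k}$. These inequalities concern different tensor factors and can be multiplied. With $\Sigma=\sum_kQ_{y_k}$,
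$$\alpha(X)\le\prod_k\alpha_k\le8^{-m}16^{\Sigma}.$$
Split a normalised state $\psi$ into its components with $\Sigma\le m/2$ and $\Sigma>m/2$. The image of the first under $\alpha(X)$ has squared norm at most $2^{-m}$. The second has squared norm at most $2\langle\psi,\Sigma\psi\rangle/m$. The claim follows from $\|u+u'\|^2\le2\|u\|^2+2\|u'\|^2$. ∎

### 2.3 Main result

**Theorem** *There are absolute constants $K$ and $L_0$ such that the following holds for every Hamiltonian (1) and every $L\ge L_0$ divisible by $q$.*

1. *For every integer $1\le s\le L$,*
$$N-N_c+\frac1{Ks^2}\sum_{z\in F}Q(B_s(z))\le\frac K\varepsilon\,H.\tag{13}$$

2. *For $0<\mu\le\varepsilon/K$, the ground state space of $H-\mu N$ has dimension $q$ and is spanned by the crystals $\Omega_i$. The gap above it is at least $\mu/K$.*

3. *The lowest energy $E_k$ with $N_c+k$ particles, $k\ge1$, satisfies $E_k\ge\varepsilon k/K$. For the Hubbard model and $k\le N_c$, also $E_k\le K\varepsilon k$, and every normalised ground state $\psi$ with $N_c+k$ particles satisfies*
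$$\sum_{z\in F}\langle\psi,Q(B_s(z))\psi\rangle\le K^3s^2k.\tag{14}$$

*Proof:* Let $r$ be a large integer, to be fixed in Step 4, and put $\ell=r^3$ and $R=r^4$. We assume $L\ge100R$. No constant depends on $r$ unless it carries the index $r$.

**Step 1: A local charge.** By *tokens* we mean the vertices of $G$ for the honeycomb lattice and its edges for the square lattice. In both cases a face has $g$ tokens, each token lies on exactly one face of each colour, and there are $gN_c$ tokens.

For every token or edge $u$, choose a face $\hat u$ containing it, compatibly with translations. Given a configuration, we assign $u$ to a face $\pi(u)$ as follows. If the configuration is regular on $B_r(\hat u)$ for exactly one colour, and $u$ lies on a face of that colour, then $\pi(u)$ is that face. Otherwise $\pi(u)=\hat u$. Define the diagonal operator
$$\rho_x=\frac1g\,\#\{\text{tokens }u:\pi(u)=x\}-\#\{\text{occupied edges }e:\pi(e)=x\}.$$
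Then $|\rho_x|\le g$ and $\sum_x\rho_x=N_c-N$.

Write $\alpha_x=\alpha(B_{r-1}(x))$. Suppose that the configuration is $i$-regular on $B_{r+1}(x)$ and that $\alpha_x=0$. Then all tokens and particles on $x$ are assigned to their faces of colour $i$, so $\rho_x=0$. With (6) we obtain
$$\|\rho_xP(X)\|\le Ce^{-\kappa r^2}\qquad\text{for }X\supset B_{r+1}(x).\tag{15}$$

Let $\omega(x)=e^{-|x|/\ell}$. Let $w(x)=\omega(x)$ for $|x|\le R$ and $w(x)=0$ otherwise, so that $0\le\omega-w\le e^{-r}$. Put $\bar\rho_z=\sum_xw(x-z)\rho_x$.

**Step 2: Packing of cycles.** We claim that there is $\kappa_1>0$ such that, for large $r$, every configuration admissible in $\Lambda=B_{2R}(z)$ satisfies
$$\bar\rho_z\ge\sum_xw(x-z)\Big(\kappa_1\delta_x-\frac C\ell\alpha_x\Big)-CR^2e^{-r}.\tag{16}$$

Let $z=0$ and fix a family of cycles as in the definition of admissibility. No two of them have a token in common; on the honeycomb lattice this holds because the vertices have degree three. Call a face *chosen* if its boundary is one of the cycles. Call a token of $\Lambda$ *loose* if it lies on no chosen face.

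Consider a box $B\subset\Lambda$ without loose tokens. Each of its tokens lies on exactly one chosen face, and we give the token the colour of that face. On the square lattice, the four edges of a face then get the same colour, whether the face is chosen or not. On the honeycomb lattice, neighbouring vertices have two faces in common and their third faces have equal colour, so they get the same colour too. Hence all tokens of $B$ get one colour $i$.

The chosen faces in $B$ are therefore exactly those of colour $i$. Every particle on an edge of $B$ lies on a cycle through a token of $B$, hence on a chosen face of colour $i$. We have shown:

(∗) *On a box without loose tokens, the configuration is regular for the colour of the chosen faces.*

Put $\mathcal M=\sum_{u\text{ loose}}\omega(\pi(u))$. By (∗), if $|x|\le R$ and $\delta_x=1$, then $B_{r_1}(x)$ has a loose token. Therefore
$$\sum_xw(x)\delta_x\le C\mathcal M.\tag{17}$$
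Replacing $w$ by $\omega$, we have
$$\bar\rho_0\ge\frac1g\sum_u\omega(\pi(u))-\sum_e\omega(\pi(e))-CR^2e^{-r},\tag{18}$$
where $u$ runs through the tokens of $\Lambda$ and $e$ through the occupied edges of $B_R(0)$. We divide the terms of (18) into two groups.

The first group consists of the loose tokens and the particles whose cycles are not chosen faces. Such a cycle either has length at least $g+2$ or passes through $\infty$, which is far from $B_R(0)$. In both cases it contains $g+2$ loose tokens within a bounded distance of its particle, and different particles give different tokens. The weights of the particle and of these tokens differ by a factor of at most $e^{C/\ell}\le(g+2)/(g+1)$. So this group contributes at least
$$\Big(\frac1g-\frac1{g+1}\Big)\mathcal M.$$

The second group consists of the chosen faces $x$, each with its $g$ tokens and its particle. Those with $|x|>R$ contribute at least $-CRe^{-r}$ in total. For $|x|\le R$, the tokens and the particle are assigned to faces in $B_1(x)$, so the contribution of $x$ is at least $-C\omega(x)/\ell$.

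If $B_{r+1}(x)$ has no loose token and $\alpha_x=0$, then by (∗) they are all assigned to $x$, and the contribution is exactly zero. The faces $x$ for which $B_{r+1}(x)$ has a loose token have total weight $\sum\omega(x)\le Cr^2\mathcal M$. Altogether,
$$\bar\rho_0\ge\Big(\frac1{g(g+1)}-\frac{Cr^2}\ell\Big)\mathcal M-\frac C\ell\sum_xw(x)\alpha_x-CR^2e^{-r}.$$
Since $\ell=r^3$, this and (17) prove (16).

**Step 3: A local operator inequality.** By Proposition 1, the projector onto the inadmissible configurations vanishes on the kernel of $H_{B_{2R}(z)}$. It is therefore bounded by a multiple of $H_{B_{2R}(z)}$, with a factor depending on $r$ but not on $L$. On any configuration, both sides of (16) are bounded by $CR^2$ in absolute value. So (16) becomes an operator inequality if we add $K_rH_{B_{2R}(z)}$ on the left, with a suitable $K_r$.

For large $r$, the box $B_{r-1}(0)$ contains $m=2r$ edge-disjoint boxes $B_{r_0}(y_k)$. Put $\bar Q_x=\frac1m\sum_kQ_{x+y_k}$. Proposition 6 gives $\alpha_x\le2e^{-r}+4\bar Q_x$. Define, with a suitable constant $C_2$,
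$$O_z=\bar\rho_z+K_rH_{B_{2R}(z)}-\sum_xw(x-z)\Big(\kappa_1\delta_x-\frac{C_2}\ell\bar Q_x\Big).$$
This operator acts on the edges of $B_{3R}(z)$. All of its terms except $\bar\rho_z$ vanish on the range of $P(B_{3R}(z))$. From (15) and (16),
$$O_z\ge-\eta,\qquad\|O_zP(B_{3R}(z))\|\le\eta,\qquad\eta=CR^2e^{-r}.\tag{19}$$
The uncontrolled constant $K_r$ does not enter $\eta$.

**Step 4: Removing the error.** Summing the first bound in (19) would leave an error $\eta L^2$. Instead, put $Q'_z=Q(B_{3R}(z))$ and write
$$O_z=Q_z'O_zQ_z'+W_z,\qquad\|W_z\|\le2\eta.$$
By (19) and Proposition 3, $\sum_zQ'_zO_zQ'_z\ge-C\eta R^2D$.

Let $\bar w=\sum_xw(x)\ge1$. Since $\sum_z\bar\rho_z=\bar w(N_c-N)$, the operator $\sum_zO_z$ annihilates every crystal exactly. Hence so does $\sum_zW_z$. We combine the $W_z$ for $q$ consecutive faces in a row into one term. This gives a sum over $F_0$ to which Proposition 4 applies with $s=4R$. Thus
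$$\sum_zO_z\ge-C\eta R^4D.$$
Dividing by $\bar w$, we obtain for some $K_r'$
$$N_c-N+K_r'H_F\ge\kappa_1\sum_x\delta_x-\Big(\frac{C_2}\ell+C\eta R^4\Big)D.$$
By Proposition 5, $\sum_x\delta_x\ge D/C_1-H_F$. The bracket is at most $C(r^{-3}+r^{24}e^{-r})$, and we now fix $r$ so that it is smaller than $\kappa_1/(2C_1)$. Then
$$N-N_c+\frac{\kappa_1}{2C_1}D\le(K_r'+\kappa_1)H_F.$$
Together with Proposition 3, this proves (13) for hard core bosons with $V=0$.

**Step 5: Multiple occupancy.** Extend an operator $O$ on one hard core site to the full site by
$$O\mapsto O\oplus\langle0|O|0\rangle\,1_{n\ge2}.$$
This map is unital and completely positive. Its tensor product $\mathcal E$ over all edges therefore preserves operator inequalities.

Let $O$ act on a set of edges, and let $Y$ project onto the states in which one of these edges is multiply occupied. Then $\mathcal E(O)$ commutes with $Y$, agrees with $O$ on the kernel of $Y$, and has norm at most $\|O\|$. Also, $Y$ is bounded by the sum of $n_e(n_e-1)$ over these edges. With $I=\sum_en_e(n_e-1)$, we claim
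$$\mathcal E(N)\ge N-I,$$
$$\sum_z\mathcal E\big(Q(B_s(z))\big)\ge\sum_zQ(B_s(z))-Cs^2I,$$
$$\mathcal E(H_F)\le2\sum_vA_v^\dagger A_v+CI,$$
where the right hand sides refer to the full model.

The first bound holds site by site. For the second, take $Y$ for the edges of a box $X$. Then $(1-Y)\mathcal E(P(X))$ projects onto a subspace of the range of the full $P(X)$, so $Q(X)\le\mathcal E(Q(X))+Y$.

For the third, take $Y$ for the edges at $v$. The expectation of $\mathcal E(A_v^\dagger A_v)$ in a state $\psi$ is at most $\|A_v(1-Y)\psi\|^2+16\|Y\psi\|^2$. Furthermore,
$$A_v(1-Y)\psi=(1-Y)A_v\psi-(1-Y)A_vY\psi,$$
and $\|(1-Y)A_v\|\le4\sqrt2$ because $\nu_2\le2$. This proves the third bound.

Apply $\mathcal E$ to the hard core inequality and use $H\ge\varepsilon\big(\sum_vA_v^\dagger A_v+I\big)$. After enlarging $K$, this gives (13) in general.

**Step 6: The remaining statements.** For $s=L$ and $0<\mu\le\varepsilon/K$, (13) and $H\ge0$ give
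$$H-\mu(N-N_c)\ge\frac\mu K\,Q(F).$$
The left hand side annihilates the crystals, which are linearly independent by (5). This proves statement 2.

The lower bound on $E_k$ is contained in (13). For the upper bound, modify $\Omega_i$ on $k$ faces of colour $i$. If each carries two particles on two fixed distinct edges, only the vertices of these faces contribute, and the energy is at most $16gtk$. For ordinary bosons one can instead put both particles into $\phi_f$, which costs $2Uk/g$. Thus $E_k\le K\varepsilon k$ for $K\ge96$. Inserting this into (13) gives (14). ∎

### 2.4 Implications for the antiferromagnet and the doped crystal

For the spin model, $\varepsilon\ge J/2$. Equation (3) and statement 2 give the following result.

**Corollary** *Consider the kagome antiferromagnet (2) with any spin $S$ and any $\lambda\ge0$, on a torus with $L\ge L_0$ divisible by three. For*
$$h_{\rm sat}-\frac J{2K}\le h<h_{\rm sat},$$
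*the ground state is exactly threefold degenerate and is spanned by the magnon crystals. The gap is at least $(h_{\rm sat}-h)/K$, and the magnetisation is the fraction $1-1/(9S)$ of its saturation value. In particular, the spin-1/2 Heisenberg antiferromagnet has a plateau at $7/9$ whose width does not vanish in the thermodynamic limit.*

*Remarks:* Removing a particle from a crystal costs exactly $\mu$, so the gap in statement 2 has the correct order in $\mu$. For the Hubbard model, statement 3 determines the energy above the critical density up to a constant factor, from arbitrarily weak repulsion to the hard core limit.

The bound (14) describes the ground states in this regime. A box of radius $s$ at a random position contains a defect with probability at most $K^3s^2k/L^2$. So the crystal is intact on distances small compared with the mean spacing $L/\sqrt k$ of the additional particles. For $k=1$, the case studied in [10, 11], the expected number of defects in the whole system is bounded independently of $L$.

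## 3 Possible extensions and open questions

### 3.1 Constants and other lattices

Our value of $K$ involves the inverse gap of a large finite box and is far from optimal. A lower bound close to the numerical plateau width would need a different treatment of Step 3.

Step 2 uses that the densest packings of cycles are rigid. This fails for the chequerboard lattice with $V>0$, where rows of occupied faces can slide, so the Heisenberg model on that lattice is not covered. In three dimensions one also lacks the planarity used in Proposition 1.

### 3.2 Pair formation

We have bounded the energy of an additional particle and the number of defects it creates, but we have not determined the structure of these defects. In particular, we do not prove that on the homogeneous chequerboard lattice the ground state with $N_c+1$ particles is dominated by a pair on a single face. It also remains open whether the additional particles condense at small positive density, as proposed in [2].

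### 3.3 Positive temperature

There is numerical evidence that the magnon crystal persists up to a phase transition at positive temperature [17]. Inequality (13) assigns a positive energy to every defect, including domain walls, and is a natural starting point for a contour expansion. We have not carried this out.
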